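\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F_2}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Adg}{\mathcal A_-^{\mathrm{dg}}}
\newcommand{\tA}{\widetilde A}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
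\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator{\Cob}{Cob}

\begin{document}
\title{A bordered $\HF^-$ algebra for surfaces of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz, Ozsv\'ath and Thurston attached a weighted $A_\infty$-algebra to the torus and characterized it as a unique graded deformation. We extend the existence and uniqueness theorems, over $\F$, to every pointed matched circle of every genus. The proof rests on a Koszul duality for strands algebras whose chords may wind around the circle, and on a computation of the homology of these algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cZ$ be a pointed matched circle of genus $g\geq1$. Four algebras attached to $\cZ$ appear in this paper. The first two are known, and the last two will be constructed.
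\begin{itemize}
\item $\cA(\cZ,0)$, the finite-dimensional dg algebra of \cite{LOT18} which underlies $\widehat{\HF}$ for three-manifolds with connected boundary of genus $g$. It is spanned by diagrams of $g$ strands which avoid the basepoint.
\item $\Adg(\cZ)$, the dg algebra in which the $g$ strands may cross the basepoint and wind around the circle. It has an idempotent $\iota_\bs$ for each set $\bs$ of $g$ matched pairs. The sum $c$ of the chords which go exactly once around the circle is a central cycle.
\item $\cA_-^0(\cZ)$, an $A_\infty$ deformation of $\Adg(\cZ)$ over $\F[U]$.
\item $\cA_-(\cZ)$, a weighted $A_\infty$-algebra with weight-zero part $\cA_-^0(\cZ)$ and curvature $c$.
\end{itemize}
Here a \emph{weighted $A_\infty$-algebra} is a module with operations $\mu_p^w$, for $p,w\geq0$, such that $\mu^0_0=0$ and the series $\sum_w t^w\mu_p^w$ satisfy the curved $A_\infty$ relations.

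For $g=1$ the last two algebras are due to Lipshitz, Ozsv\'ath and Thurston \cite{LOT21}, who used them to define bordered $\HF^-$ for manifolds with torus boundary \cite{LOT23}. They proved that $\cA_-^0$ is the only graded deformation with $\mu_4(\rho_4,\rho_3,\rho_2,\rho_1)=U\iota_1$, and that $\cA_-$ is its only graded weighted extension with $\mu_0^1=c$. Our main result removes the restriction on the genus.

To state it, regard the weight-zero operations as a single map $\mu^0$ on the bar complex of $\Adg(\cZ)$. Gradings, deformations and their isomorphisms are defined in Section~\ref{sec:defs}. The formulas for the gradings of $U$ and of the weight are those of \cite{LOT21}. Section~\ref{sec:theta} gives explicit bar chains $\theta(\bs,y)$ with boundary $[c\iota_\bs]$. For the torus these are
\begin{equation}\label{eq:theta-torus}
[\rho_4|\rho_3|\rho_2|\rho_1]+[\rho_4|\rho_{123}]+[\rho_{234}|\rho_1]
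\end{equation}
and its rotations.

\begin{theorem}\label{thm:main}
Let $\cZ$ be a pointed matched circle of genus $g\geq 1$.
\begin{enumerate}
\item Up to isomorphism, $\Adg(\cZ)$ has exactly one nontrivial graded $A_\infty$ deformation $\cA_-^0(\cZ)$ over $\F[U]$. A deformation is nontrivial if and only if for some $\bs$, or equivalently for every $\bs$, there is a bar cycle $z$ with $\mu^0(z)=U\iota_\bs$.
\item Up to isomorphism, $\Adg(\cZ)$ has exactly one graded weighted deformation $\cA_-(\cZ)$ such that
\begin{enumerate}
\item the weight-zero part is nontrivial,
\item $\mu_0^1=c$, and
\item $\mu^0(\theta(\bs,y))=(c+U)\iota_\bs$ for all $\bs$ and $y$.
\end{enumerate}
For $g=1$ it is the algebra $\cA_-$ of \cite{LOT21}.
\item $\Adg(\cZ)$ has exactly eight isomorphism classes of graded weighted deformations. They are obtained from $\cA_-(\cZ)$ by keeping or discarding the terms divisible by $U$, keeping or discarding the terms of positive weight, and then adding $0$ or $U$ to $\mu_0^1$.
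\end{enumerate}
\end{theorem}

Our deformations may change the differential and the product by multiples of $U$. This is why the normalization (c) is needed (Remark~\ref{rem:normal}). In \cite{LOT21} the product is held fixed, and (c) follows from \eqref{eq:theta-torus}.

We follow the scheme of \cite[Section 5]{LOT21}: Koszul duality gives a small model for the Hochschild complex, and obstruction theory then applies. For $g=1$ the starting point is a monomial algebra with no differential. For $g>1$ the strands cross, and the main step is the following duality, which holds for any number $k$ of strands.

\begin{theorem}\label{thm:intro-koszul}
Let $\cZ^!$ be the matched circle dual to $\cZ$, and let $1\leq k\leq 2g$. The cobar algebra of $\Adg(\cZ,k)$ is quasi-isomorphic, as a dg algebra, to $\Adg(\cZ^!,k)$.
\end{theorem}

Under this duality the deformation by $U$ comes from the central element $c^!$ of the dual algebra. A degree estimate removes every obstruction to combining it with the deformation by $c$, except the one in order $Ut$. The chains $\theta(\bs,y)$ show that this last obstruction vanishes as well.

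The construction is by obstruction theory, and for $g>1$ we have no closed formula comparable to the tilings of \cite{LOT21}. We do not construct modules, lift the algebra to $\ZZ$, or compare it with a Fukaya category of a symmetric product. Theorem~\ref{thm:main} concerns the summand with $g$ strands, which is the one that acts for three-manifolds with connected boundary.

Much is known about algebras with a single strand on a surface of any genus. Their $A_\infty$ structures were described by Bocklandt \cite{Boc} and Haiden--Katzarkov--Kontsevich \cite{HKK}. Bocklandt and van de Kreeke \cite{BK} constructed their curved deformations and proved the one-strand Koszul duality; see also \cite{BSW}. With several strands, the dg algebra $\Adg(\cZ,k)$ belongs to the family constructed by Manion and Rouquier \cite{MR}. Ozsv\'ath and Szab\'o \cite{OS} carried out the scheme of \cite{LOT21} for the pong algebra, which comes from a decomposition of the sphere, and suggested that dual handle decompositions of a surface should give Koszul dual algebras in general. Related results include Khan's dual pairs of weighted algebras \cite{Kha}, van de Kreeke's treatment of Coulomb branches by unique deformations \cite{vdK}, and the Hochschild computation of Lu and Wang for the symmetric square of an annulus \cite{LW}. For strands which avoid the basepoint, the homology was computed in \cite{LOT15}, Koszul duality is in \cite{LOT11,Zhan}, and the relation with Fukaya categories is due to Auroux \cite{Aur}.

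Section~\ref{sec:defs} contains the definitions. Section~\ref{sec:homology} computes the homology of the strands algebra, and Section~\ref{sec:cobar} proves Theorem~\ref{thm:intro-koszul}. Section~\ref{sec:unique} uses both to compute the relevant Hochschild cohomology and prove Theorem~\ref{thm:main}.

\section{Definitions of the algebras}\label{sec:defs}

We work over $\F$. Paths and bijections are composed from left to right.

\subsection{The dg algebra}\label{sec:dg}

A \emph{periodic bijection} is a bijection $\phi\colon S\to T$ between discrete subsets of $\RR$, where $S$, $T$ and $\phi$ are invariant under translation by a fixed period. Points and pairs are always counted modulo this translation. An \emph{inversion} is a pair $x<y$ in $S$ with $\phi(x)>\phi(y)$. To \emph{resolve} it is to exchange the values at $x$ and $y$, periodically. Let $\inv(\phi)$ be the number of inversions and $D\phi$ the sum of their resolutions. Then:
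\begin{enumerate}[label=(I-\arabic*)]
\item\label{I1} $\inv(\phi\phi')\leq\inv(\phi)+\inv(\phi')$, with equality if $\inv(\phi)=0$;
\item\label{I2} resolving an inversion lowers $\inv$;
\item\label{I3} $D(\phi\phi')=(D\phi)\phi'+\phi(D\phi')$.
\end{enumerate}
The first two facts are standard. The third holds because a pair is inverted by $\phi\phi'$ if and only if it is inverted by exactly one factor. Passing to the associated graded gives the affine nilCoxeter dg category. In it a product vanishes unless inversions add, and the differential $d$ is the sum of the resolutions which lower $\inv$ by exactly one.

A \emph{pointed matched circle} $\cZ$ of genus $g$ is the circle $Z=\RR/4g\ZZ$ with a fixed-point-free involution $x\mapsto\bar x$ of $\ZZ/4g$ such that $x\mapsto\overline{x+1}$ is a $4g$-cycle. The basepoint lies in $(0,1)$ and will play no role. Let $V$ be the set of the $2g$ \emph{matched pairs} $M(x)=\{x,\bar x\}$. The cycle condition implies $M(x)\neq M(x+1)$.

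A \emph{chord} is an interval $[x,y]$ with integer endpoints $x<y$, up to translation by $4g$. It runs from $M(x)$ to $M(y)$ and has length $y-x$. Put $\rho_x=[x,x+1]$. A \emph{strand} is either a chord or an element $v\in V$; the latter is called \emph{horizontal}, and runs from $v$ to $v$ with length zero.

\begin{definition}
Let $1\leq k\leq 2g$. A \emph{basic element} is a set of $k$ strands with distinct initial pairs and distinct terminal pairs. A \emph{placement} of it puts each horizontal strand $v$ at one of the two points of $v$, and so determines a periodic bijection. Identify a basic element with the sum of its placements. The span of the basic elements, with the nilCoxeter product and differential, is $A=\Adg(\cZ,k)$. We put $\Adg(\cZ)=\Adg(\cZ,g)$.
\end{definition}

The span is closed under both operations \cite{MR}; Lemma~\ref{lem:thick} contains an independent proof. For each $k$-element set $\bs\subset V$ there is an idempotent $\iota_\bs$ consisting of horizontal strands. These span a subalgebra $\kk$, and the other basic elements span an ideal $A_+$. An element of $\iota_\bs A\iota_\bt$ \emph{runs from $\bs$ to $\bt$}. For $g=k=1$, $A$ is the associative algebra of \cite[Section 3.1]{LOT21}.

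\subsection{Gradings}\label{sec:gr}

The \emph{support} $[a]=m\in\ZZ^{4g}$ of a basic element records the number $m_x$ of times that its chords cover $\rho_x$. Its \emph{length} is $|a|=\sum m_x$. Write $[Z]=(1,\dots,1)$, and let $A_m$ be the part of $A$ with support $m$. Define
\begin{equation}\label{eq:nu}
\nu(a)=-\#\{\text{pairs of lifts $[x,y]$, $[x',y']$ of chords of $a$ with }x<x'\leq y<y'\}.
\end{equation}
For any placement $\phi\colon S\to T$ of $a$,
\begin{equation}\label{eq:nu2}
\nu(a)=\inv(\phi)-\sum_{x\in S}m_{x-1}.
\end{equation}
Indeed, the sum counts the pairs in $S$ with $x<x'\leq\phi(x)$, and each of these is either an inversion or a pair as in \eqref{eq:nu}.

Put $B(m,m')=\sum_x(m_x-m_{x+1})m'_x$, and let $G'=\ZZ\times\ZZ^{4g}$ with product
\[
(j;m)(j';m')=(j+j'+B(m,m');\,m+m').
\]
The elements $\lambda=(1;0)$ and $(0;[Z])$ are central. The number of strands ending at $x$ minus the number starting at $x$ is $m_{x-1}-m_x$. So, by \eqref{eq:nu2}, inversions add in a concatenation $aa'$ exactly when
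\begin{equation}\label{eq:add}
\nu(aa')=\nu(a)+\nu(a')+B([a],[a']).
\end{equation}
Hence $\gr(a)=(\nu(a);[a])$ is a grading of $A$ by $G'$, and $d$ has degree $\lambda^{-1}$. For $g=1$, the substitution $(j;m)\mapsto(j-\frac12B(m,m);m)$ turns it into the grading of \cite[Section 4.1]{LOT21}.

Let $c$ be the sum of the basic elements having exactly one chord, of length $4g$.

\begin{lemma}\label{lem:c}
If every entry of $[a]$ is positive then $\nu(a)\leq-1$. The element $c$ is a central cycle of grading $(-1;[Z])$. The cycles $c\iota_\bs$, and $c\rho$ for $\rho$ basic of length one, are nonzero in homology.
\end{lemma}
\begin{proof}
Choose a lifted chord $[x,y]$ of $a$ which is maximal under inclusion. Any lifted chord covering $[y,y+1]$ forms with it a pair as in \eqref{eq:nu}. This proves the first claim.

The placements of the terms of $c$ are the bijections $\omega_x\colon S\to S$ which add $4g$ to the points congruent to $x$ and fix the others. Each has $k-1$ inversions, and $\omega_x\phi=\phi\,\omega_{\phi(x)}$. So $c$ is central. For $x<y<x+4g$ in $S$, resolving $\omega_x$ at $(x,y)$ and resolving $\omega_y$ at $(y,x+4g)$ give the same result. So $dc=0$.

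Finally, $c\rho$ contains a term with a single chord of length $4g+1$, so it is nonzero. Both $c\rho$ and $c\iota_\bs$ have $\nu=-1$, and by the first claim they are not boundaries.
\end{proof}

\subsection{Weighted deformations and Hochschild cochains}\label{sec:def}

Let $\BarC(A)=\bigoplus_{p\geq0}A_+^{\otimes p}$, with tensor products over $\kk$. A word $[a_1|\cdots|a_p]$ has grading $\lambda^p\gr(a_1)\cdots\gr(a_p)$. The differential $\partial$ applies $d$ to one letter or multiplies two adjacent letters.

For the rest of this section $k=g$. Let $\HC^{q,r}$ be the space of $\kk$-bimodule maps $\BarC(A)\to A$ which take each grading $(j;m)$ to $(j-q;m+r[Z])$. The Hochschild differential $\delta\colon\HC^{q,r}\to\HC^{q+1,r}$ is given, on a word $z=[a_1|\cdots|a_p]$, by
\begin{equation}\label{eq:delta}
(\delta f)(z)=d f(z)+f(\partial z)+a_1f[a_2|\cdots|a_p]+f[a_1|\cdots|a_{p-1}]a_p .
\end{equation}
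Its cohomology is $\HH^{q,r}$. Cochains are extended by zero to inputs from $\kk$, and $f\star f'$ is the sum of all ways to insert $f'$ into one input of $f$. Write $f_0$ for the component with no inputs. By \eqref{eq:nu} and Lemma~\ref{lem:c},
\begin{equation}\label{eq:f0}
f\in\HC^{q,r}\text{ and }f_0\neq0\quad\Longrightarrow\quad (q,r)=(0,0)\text{ or }q,r\geq1 .
\end{equation}

\begin{definition}
A \emph{graded weighted deformation} of $A$ is a weighted $A_\infty$ structure on $A[U]$, strictly unital over $\kk$ and $U$-multilinear, whose weight-zero operations reduce modulo $U$ to those of $A$. We require that $\mu_p^w$ have degree $\lambda^{p-2}(1;[Z])^w$, where $\gr(U)=(-1;[Z])$. Equivalently, it is a series
\[
\mu=\sum_{i,w\geq0}U^it^w\mu^{i,w},\qquad \mu\star\mu=0,
\]
where $\mu^{0,0}$ is the differential plus the product of $A$, and $\mu^{i,w}\in\HC^{2-i-w,\,w-i}$ otherwise. An \emph{isomorphism} of deformations is an $A_\infty$ homomorphism
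\[
f=\Id+\sum_{i+w>0}U^it^wf^{i,w},\qquad f^{i,w}\in\HC^{1-i-w,\,w-i}.
\]
\emph{Graded $A_\infty$ deformations} and their isomorphisms are defined in the same way, using only $w=0$. A deformation is \emph{trivial} if it is isomorphic to $\mu^{0,0}$.
\end{definition}

Supports are nonnegative, so for fixed inputs and weight only finitely many powers of $U$ occur. By \eqref{eq:f0}, every isomorphism has $f_0=0$, and the curvature of a deformation is $t\mu_0^{0,1}+Ut\mu_0^{1,1}$.

Call $i+w$ the \emph{order} of a term. We use two standard facts; compare \cite[Sections 5.1 and 5.4]{LOT21}.
\begin{enumerate}[label=(D-\arabic*)]
\item\label{D1} Suppose that $\mu\star\mu=0$ holds in orders less than $i+w$. The coefficient of $U^it^w$ in this equation reads $\delta\mu^{i,w}=\mathfrak O^{i,w}$, where $\mathfrak O^{i,w}\in\HC^{3-i-w,\,w-i}$ is the sum of the $\star$-products of terms of positive order. It is a cocycle, because $(\mu\star\mu)\star\mu=\mu\star(\mu\star\mu)$.
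\item\label{D2} If two deformations agree in orders less than $p$, their terms of order $p$ differ by cocycles. Transporting a deformation along $f=\Id+\sum_{i+w\geq p}U^it^wf^{i,w}$ preserves its terms of order less than $p$ and adds $\delta f^{i,w}$ to those of order $p$.
\end{enumerate}

\subsection{Primitives for the curvature}\label{sec:theta}

Let $\xi$ be a chord of length less than $4g$ which starts in $\bs$ and ends outside $\bs$. Let $\bt$ be obtained from $\bs$ by replacing the initial pair of $\xi$ with its terminal pair. There are basic elements $a(\xi)$ from $\bs$ to $\bt$, and $a'(\xi)$ from $V\setminus\bt$ to $V\setminus\bs$, whose only chord is $\xi$. Summing over all such $\bs$ and $\xi$, put
\[
\Lambda=\sum a(\xi)\otimes a'(\xi)\in A\otimes_{\F}A^{\mathrm{op}}.
\]
The terms which avoid the basepoint form the differential of the type \textit{DD} identity bimodule of \cite{LOT14}. The next lemma extends the structure equation of that bimodule.

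\begin{lemma}\label{lem:Lambda}
$d\Lambda+\Lambda^2=\sum_\bs c\iota_\bs\otimes c\iota_{V\setminus\bs}$.
\end{lemma}
\begin{proof}
Consider a term $a(\xi)a(\eta)\otimes a'(\eta)a'(\xi)$ of $\Lambda^2$. The idempotents force $\xi$ and $\eta$ to have distinct initial pairs and distinct terminal pairs. If one chord ends at a point $x$ and the other starts at $\bar x$, one of the two factors vanishes. Three cases remain.

Suppose that the four endpoints lie in distinct pairs. Condition \eqref{eq:add} involves only the chords, so the term is nonzero exactly when $\xi$ and $\eta$ satisfy it in both orders. The term therefore cancels the one with $\xi$ and $\eta$ exchanged.

Suppose that the chords are $[x,y]$ and $[y,z]$, in some order, with $M(x)\neq M(z)$. Their product in this order has the single chord $[x,z]$; it is nonzero, since one moving strand never recrosses a horizontal strand. Their concatenation in the other order has both chords. It has $\nu\leq-1$, with equality if $z-x<4g$. The right side of \eqref{eq:add} is $-1$ if $z-x<4g$ and $0$ if $z-x>4g$. So the term is nonzero exactly when $z-x<4g$. These terms cancel $d\Lambda$, because for $x<y<z$ with $M(y)\neq M(x),M(z)$, exactly one of $a([x,z])$ and $a'([x,z])$ has a horizontal strand at $M(y)$.

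Finally, suppose that each chord starts where the other ends. Then the first factor is a full loop at a point of a pair in $\bs$, and the second is a full loop at a point of a pair outside $\bs$. Each choice of the two points occurs once.
\end{proof}

Define chains $\theta(b)\in\BarC(A)$, for $b$ basic, by
\[
\Theta=\sum_{p\geq0}\Lambda^{\otimes p}
=\sum[a(\xi_1)|\cdots|a(\xi_p)]\otimes a'(\xi_p)\cdots a'(\xi_1)=\sum_b\theta(b)\otimes b .
\]
If $b$ has a single chord, $\theta(b)$ is the sum over its subdivisions into chords of length less than $4g$, written in reverse order. Here no piece may have matched endpoints, and no subdivision point may lie in a horizontal pair of $b$.

For $M(y)\notin\bs$, let $\theta(\bs,y)=\theta(b)$, where $b$ has idempotent $V\setminus\bs$ and the single chord $[y,y+4g]$.

\begin{lemma}\label{lem:theta}
We have $\partial\theta(\bs,y)=[c\iota_\bs]$. Moreover, suppose that $g\geq2$ and that $\varphi\in\HC^{1,-1}$ is a cocycle. Then:
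\begin{enumerate}
\item $\varphi(\theta(\bs,y))=\varphi_\bs\iota_\bs$ for a scalar $\varphi_\bs$ independent of $y$;
\item $\varphi([\rho|c]+[c|\rho])=(\varphi_\bs+\varphi_\bt)\rho$ for each basic $\rho$ of length one from $\bs$ to $\bt$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Lambda}, $(\partial\otimes1+1\otimes d)\Theta=\Theta\cdot\bigl(\sum_\bs [c\iota_\bs]\otimes c\iota_{V\setminus\bs}\bigr)\cdot\Theta$. We compare the coefficients of various $b$. An element with a single chord is never a term of a differential, so $b=[y,y+4g]$ gives the first claim.

A cochain $f\in\HC^{*,-1}$ takes words of support $[Z]$ into $\kk$, and vanishes on shorter words. Hence
\begin{equation}\label{eq:bottom}
(\delta f)(z)=f(\partial z)\qquad\text{if $z$ has support $[Z]$}.
\end{equation}
Let $b$ have chords $[y,y']$ and $[y',y+4g]$, where $M(y)$ and $M(y')$ are distinct pairs outside $\bs$. It is a term of the differential of exactly two basic elements, the loops at $y$ and at $y'$. Thus $\partial\theta(b)=\theta(\bs,y)+\theta(\bs,y')$. There are $g\geq2$ pairs outside $\bs$, so (1) follows from \eqref{eq:bottom}.

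For (2), let $\rho$ have chord $\rho_x$, and let $b$ run from $V\setminus\bt$ to $V\setminus\bs$ with the single chord $[x,x+4g+1]$. Then $\partial\theta(b)=[\rho|c]+[c|\rho]$. Evaluate $\delta\varphi=0$ on $\theta(b)$ using \eqref{eq:delta}. The element $\varphi(\theta(b))$ has length one, so it is a cycle. In the last two terms the letter removed must have length one. These terms therefore give $\rho\,\varphi(\theta(\bt,x))+\varphi(\theta(\bs,x+1))\rho$.
\end{proof}

\section{The homology of the strands algebra}\label{sec:homology}

In this section $k$ is arbitrary. For $h\in\{0,1\}^{4g}$, a point $x$ is \emph{interior} to $h$ if $h_{x-1}=h_x=1$.

\begin{proposition}\label{prop:homology}
Let $m\neq0$, and suppose that $X=\iota_\bs A_m\iota_\bt$ is nonzero. Call $v\in\bs$ \emph{free} if $m_{x-1}=m_x$ at both points $x$ of $v$.
\begin{enumerate}
\item If $m=n[Z]$, then $H_*(X)$ has dimension two, with generators in degrees $\nu=-n$ and $\nu=-n-k+1$.
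\item If $m$ is not a multiple of $[Z]$, then $H_*(X)=0$ unless $m=n[Z]+h$ with $h\in\{0,1\}^{4g}$ and no free pair contains exactly one interior point of $h$. In that case $H_*(X)$ has dimension one and lies in degree $\nu=-n-f$, where $f$ is the number of free pairs containing two interior points.
\end{enumerate}
\end{proposition}

For supports which miss the basepoint, this recovers the additive part of the computation in \cite{LOT15}. The proof uses two lemmas.

\begin{lemma}\label{lem:swap}
Consider a complex spanned by a set of periodic bijections with a common source $S$, which has at least two points per period. Suppose that the set is closed under exchanging the values at two given consecutive points of $S$. Then the complex is acyclic.
\end{lemma}
\begin{proof}
The transposition $\tau$ of the two points has $d\tau=1$. Left multiplication by $\tau$ is a contracting homotopy.
\end{proof}

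Let $J(p,n)$ be the complex spanned by the bijections $\phi\colon\ZZ\to\ZZ$ of period $p$ with $\phi(i)\geq i$, such that the intervals $[i,\phi(i)]$ cover each unit interval $n$ times. (These are the juggling patterns with $n$ balls; see \cite{ER}.)

\begin{lemma}\label{lem:J}
For $p\geq1$ and $n\geq0$, the homology of $J(p,n)$ has dimension one and lies in degree $\inv=n(p-1)$.
\end{lemma}
\begin{proof}
For $p=1$ there is one generator. Let $p\geq2$. A resolution never creates a fixed point, so the $\phi$ with $\phi(0)>0$ span a subcomplex. It is acyclic by Lemma~\ref{lem:swap}, applied at $0$ and $1$. In the quotient, the fixed strand at $0$ crosses exactly $n$ others. Deleting it identifies the quotient with $J(p-1,n)$, shifted by $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homology}]
Put $S_0=\{x\mid m_x>m_{x-1}\}$ and $T_0=\{x\mid m_x<m_{x-1}\}$. The chords of a basic element of $X$ start at $S=S_0\cup R$ and end at $T=T_0\cup R$, where $R$ consists of at most one point from each free pair. The other free pairs carry the horizontal strands. Resolving a crossing of two chords preserves $R$, and resolving a crossing with a horizontal strand adds a point to $R$.

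Filter by $|R|$. By \eqref{eq:nu}, horizontal strands do not affect $\nu$. So the associated graded complex is $\bigoplus_RX_R$, where $X_R$ is the complex of periodic bijections $S\to T$ with support $m$ and $\phi(x)>x$.

Assume that $S\neq\emptyset$, as otherwise $X_R=0$. If some interval $(x,x']$ between consecutive points of $S$ misses $T$, then $X_R$ is acyclic by Lemma~\ref{lem:swap}. If not, we can enumerate $S=\{x_i\}$ and $T=\{y_i\}$ so that $x_i<y_i\leq x_{i+1}$. Since $m$ rises by one at $S_0$ and falls by one at $T_0$, this happens exactly when
\[
m=n[Z]+h,\qquad 0\neq h\in\{0,1\}^{4g},\qquad\text{and $R$ consists of interior points of $h$.}
\]
Here $h$ is the support of the intervals $[x_i,y_i]$, and $n\geq 0$. The enumeration identifies $X_R$ with $J(|S|,n)$. By Lemma~\ref{lem:J} and \eqref{eq:nu2}, its homology is $\F$, in degree
\[
\nu=n(|S|-1)-n|S_0|-(n+1)|R|=-n-|R|.
\]

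Suppose that $X_R$ and $X_{R\cup\{x\}}$ both have nonzero homology. The cone of the component $X_R\to X_{R\cup\{x\}}$ of $d$ is spanned by bijections $S\cup\{x\}\to T\cup\{x\}$ in which $x$, and only $x$, may be fixed. Let $x'$ be the point of $S$ preceding $x$. By the interlacing, $(x',x)$ misses $T$, so Lemma~\ref{lem:swap} applies at $x'$ and $x$. The cone is therefore acyclic, and the map is an isomorphism on homology.

For each free pair, take the discrete set of its interior points, and form the join of these sets. We have shown that the first page of the spectral sequence is the simplicial cochain complex of this join. It is augmented if $h\neq[Z]$. It is then acyclic if one of the sets is a single point, and otherwise has one class, at $|R|=f$. If $h=[Z]$, then $X_\emptyset=0$ and the join is a sphere of dimension $k-1$. There are then two classes, at $|R|=1$ and $|R|=k$. Since $\nu$ determines $|R|$, there are no further differentials.
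\end{proof}

\section{The cobar complex of the strands algebra}\label{sec:cobar}

In this section too, $k$ is arbitrary.

\subsection{The dual circle}\label{sec:dual}

The \emph{dual} $\cZ^!$ has the same points and matching as $\cZ$, and has intervals $\sigma_x$ running from $\overline{x+1}$ to $x$. By the cycle condition these form one circle. The successor of $y$ on it is $\bar y-1$, and $y\mapsto\overline{\bar y-1}$ is a $4g$-cycle. So $\cZ^!$ is again a matched circle of genus $g$. The interval $\sigma_x$ runs from $M(x+1)$ to $M(x)$, opposite to $\rho_x$, and
\begin{equation}\label{eq:dichotomy}
\text{if $M(y)=M(x+1)$, then exactly one of $\rho_x\rho_y$ and $\sigma_y\sigma_x$ is a chord.}
\end{equation}
Write $A^!$, $c^!$, $\nu^!$ and $B^!$ for the objects attached to $\cZ^!$. Supports are compared by identifying $\sigma_x$ with $\rho_x$.

Identify subsets of $V$ with their indicator vectors. For $\bu\in\ZZ^V$ put
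\[
Q(\bu,m)=\frac12\sum_{v=\{x,\bar x\}}\Bigl((1-2u_v)(m_{x-1}+m_{\bar x-1})+(m_{x-1}-m_{\bar x-1})^2\Bigr).
\]
If $b\in A^!$ is basic, with support $m$, and ends at $\bu$, define
\begin{equation}\label{eq:gamma}
\gamma(b)=\bigl(Q(\bu,m)-\nu^!(b);\,m\bigr)\in G'.
\end{equation}
Such a $b$ starts at $\bu'$, where $u'_v=u_v+m_{x-1}+m_{\bar x-1}-m_x-m_{\bar x}$. Expanding the definition gives
\[
Q(\bu,m+m')-Q(\bu,m)-Q(\bu',m')=\sum_x(2m_x-m_{x+1}-m_{\overline{x+1}})m'_x=B(m,m')+B^!(m',m),
\]
where the last step uses that $\sigma_{\overline{x+1}}$ precedes $\sigma_x$. Thus $\gamma(b'b)=\gamma(b)\gamma(b')$ when $b'b\neq0$. The differential multiplies $\gamma$ by $\lambda$.

Let $\Cob(A)$ be the direct sum, over all supports, of the duals of the corresponding parts of $\BarC(A)$. It is the tensor algebra over $\kk$ on the duals $a^*$ of the basic elements of $A_+$, with $[a_1|\cdots|a_p]^*=a_p^*\cdots a_1^*$. Here is the precise form of Theorem~\ref{thm:intro-koszul}.

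\begin{theorem}\label{thm:koszul}
There is a quasi-isomorphism of dg algebras $\psi\colon\Cob(A)\to A^!$ which is the identity on $\kk$ and takes the dual of a word $z$ to a sum of basic elements $b$ with $\gamma(b)=\gr(z)$.
\end{theorem}

We prove it by enlarging $A$ to an algebra which is generated in lengths zero and one, and writing down a Koszul complex relative to its length-zero part.

\subsection{Several strands on one matched pair}\label{sec:thick}

A \emph{state} is a vector $\bu\in\ZZ_{\geq0}^V$ with sum $k$. Its \emph{slots} are the symbols $(v,i)$ with $1\leq i\leq u_v$; we think of $(v,1)$ as the bottom slot at $v$. A \emph{diagram} from $\bu$ to $\bu'$ is a bijection between their slots, together with a strand from the pair of each slot to the pair of its image. Let $W$ be the span of the diagrams. The product is concatenation. It is zero if the states disagree, or if a chord ending at $x$ would be joined to a chord starting at $\bar x$.

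Choose signs with $\sgn(\bar x)=-\sgn(x)$. The algebra $W$ is generated by the idempotents of the states and two kinds of diagrams:
\begin{itemize}
\item the transposition $\tau_i$ of slots $i$ and $i+1$ at one pair;
\item the diagram $r_x$ whose only chord is $\rho_x$ and which keeps the horizontal strands in order. The chord leaves the top slot if $\sgn(x)=+$ and the bottom slot otherwise. It enters the bottom slot if $\sgn(x+1)=+$ and the top slot otherwise.
\end{itemize}
There is one of each for every initial state where it makes sense. Let $e$ be the sum of the idempotents of the states with all $u_v\leq1$.

A \emph{placed state} is a state with a point $x\in v$ chosen for each slot $(v,i)$. We draw that slot at $x+\sgn(x)i/3k\in Z$. A \emph{placed diagram} is a bijection between the slots of two placed states, with a path $[x,y]$, $x\leq y$, joining the chosen points of each slot and its image. It determines a periodic bijection of the drawn points. Placed diagrams span an algebra $W^\circ$ under concatenation. The derivation $D$ preserves $W^\circ$, since crossing paths are nested. Sending a diagram to the sum of its placements embeds $W$ as a subalgebra of $W^\circ$.

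For a placed state, let $\kappa$ be the number of pairs of slots $(v,i)$, $(v,j)$, with $i<j$, whose points have signs $(+,-)$. For a placed diagram $\phi$ of support $m$ put
\[
\nu(\phi)=\inv(\phi)-\sum m_{x-1}+\kappa(\text{source})-\kappa(\text{target}),
\]
where $x$ runs over the points of the source slots. As in Section~\ref{sec:gr}, $\nu(\phi\phi')\leq\nu(\phi)+\nu(\phi')+B([\phi],[\phi'])$, with equality when inversions add. For a diagram, let $\nu$ be the maximum over its placements.

Let $\Xi\in W^\circ$ be the sum of the placed diagrams of length zero which exchange two slots $(v,i)$, $(v,j)$, with $i<j$ and source signs $(-,+)$, and fix the other slots. Put
\[
D'=D+[\Xi,\,\cdot\,].
\]
This twisting, and the passage to the associated graded below, are modeled on constructions of \cite{MR}.

All of these definitions are unchanged if we reverse both the signs and the order of the slots at one pair. Since $M(x)\neq M(x+1)$, in a computation involving a single $\rho_x$ we may assume that $\sgn(x)=\sgn(x+1)=+$.

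\begin{lemma}\label{lem:thick}
The derivation $D'$ preserves $W$, squares to zero there, and lowers $\nu$. The associated graded of $W$ with respect to $\nu$ is a $G'$-graded dg algebra $\tA$, with the diagrams as a basis, and $e\tA e=A$. We have
\[
d\tau_i=1,\qquad \nu(\tau_i)=1,\qquad dr_x=0,\qquad \nu(r_x)=-u_{M(x+1)},
\]
where $\bu$ is the initial state and $1$ is its idempotent. All placements of $r_x$ have the same $\nu$ and no inversions.
\end{lemma}
\begin{proof}
Suppose that a term of $\Xi$ exchanges two slots with $p$ slots between them. It has $p$ inversions and raises $\kappa$ by $p+1$, so it has $\nu=-1$. Together with \ref{I2}, this shows that $D'$ lowers $\nu$.

The element $D\tau_i$ is the sum of the idempotents of the placed states in which slots $i$ and $i+1$ have equal signs. Conjugation by $\tau_i$ permutes the terms of $\Xi$ other than those exchanging $i$ and $i+1$. It follows that $[\Xi,\tau_i]$ is the sum of the idempotents in which the two signs differ. So $D'\tau_i=1$. The placements of $\tau_i$ have $\nu=1$ if the signs agree, and $\nu=\pm1$ if they differ.

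For $r_x$, take both signs to be $+$. The chord starts ahead of every other strand at $x$ and ends behind every other strand at $x+1$. So there are no inversions. In $\Xi r_x$ the exchange cannot involve the chord, since after an exchange the strand of sign $+$ is the lower one. In $r_x\Xi$ it cannot involve the chord, since before an exchange that strand is the upper one. The remaining terms cancel, so $D'r_x=0$. In $\nu$, the sum counts the source slots placed at $x+1$, and the increase in $\kappa$ counts those placed at $\overline{x+1}$. This gives the stated value.

So $D'$ preserves $W$. In characteristic two $(D')^2$ is a derivation, and it vanishes on the generators. Distinct diagrams have disjoint sets of placements, so the filtration of $W$ induced from $W^\circ$ is spanned by diagrams. This gives $\tA$. On the states of $e$, both $\Xi$ and $\kappa$ vanish and $\nu$ agrees with \eqref{eq:nu2}. Hence $e\tA e=A$.
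\end{proof}

Let $N\subset\tA$ be the part of length zero. A permutation $\pi$ of the slots has $\nu(\pi)$ equal to its Coxeter length: subadditivity gives one inequality, and the placement with all signs $+$ gives the other. So $N=\bigoplus_\bu N_\bu$, where $N_\bu$ is a tensor product of the nilCoxeter dg algebras of \cite{Kho}.

The \emph{signed length} of a chord $[x,y]$ is $\sgn(x)(y-x)$, and that of a horizontal strand is $0$. In a diagram $a\in We$, strands with the same initial pair have distinct signed lengths, because their terminal pairs differ. Write $\ell_i$ for the signed length of the strand leaving $(v,i)$. Let $\dis(a)$ be the number of pairs of source slots $(v,i)$, $(v,j)$ with $i<j$ and $\ell_i>\ell_j$. Call $a$ \emph{sorted} if $\dis(a)=0$.

\begin{lemma}\label{lem:sort}
Let $a\in We$ be a diagram.
\begin{enumerate}
\item The product $\tau_ia$ is nonzero in $\tA$ if and only if $\ell_i<\ell_{i+1}$. As a graded left $N$-module, $\tA e$ is the direct sum of one copy of $N_\bu$ for each sorted diagram with source $\bu$.
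\item If $r_xa$ is nonzero in $W$, then it is nonzero in $\tA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any placement of $a$. Its target has $\kappa=0$. Two strands leaving the same point form an inversion exactly when they contribute to $\dis(a)$. Two strands leaving the two points of one pair contribute to $\kappa$ exactly when they contribute to $\dis(a)$. The remaining inversions, minus $\sum m_{x-1}$, give the right side of \eqref{eq:nu}, as in the proof of \eqref{eq:nu2}.

Thus all placements of $a$ have the same $\nu$, and $\nu(a)-\dis(a)$ depends only on the set of strands. This proves (1). Part (2) follows from \ref{I1} and the last sentence of Lemma~\ref{lem:thick}.
\end{proof}

\subsection{A Koszul complex}\label{sec:K}

Apply the same construction to $\cZ^!$, with the same signs. This gives a dg algebra $\tA^!\supset N$, with a generator $r_x^!$ for each $\sigma_x$. Formula~\eqref{eq:gamma} and its product rule extend to $\tA^!$.

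Fix $x$ and a state $\bu$ with $u=u_v\geq1$, where $v=M(x)$, and put $v'=M(x+1)$. At $v'$, the chord of $r_x^!$ leaves the slot which the chord of $r_x$ enters. At $v$, it enters at the end opposite to the one which $r_x$ leaves. For $1\leq l\leq u$, let $\pi_l$ carry slot $l$ at $v$ to the slot which $r_x$ leaves. Let $\pi'_l$ carry the slot which $r^!_x$ enters to slot $l$. Both keep the other slots in order. Define
\[
\Omega=\sum_{x,\bu,l}\pi_lr_x\otimes r_x^!\pi'_l\in\tA\otimes_N\tA^!.
\]

\begin{lemma}\label{lem:Omega}
The element $\Omega$ is a cycle and commutes with $N$. Also, $\gamma(r_x^!\pi'_l)=\lambda\gr(\pi_lr_x)$.
\end{lemma}
\begin{proof}
Fix $x$ and $\bu$, and take both signs to be $+$. Then $\pi_l=\tau_l\cdots\tau_{u-1}$ and $\pi_l'=\tau_1\cdots\tau_{l-1}$. The element $P=r_x\otimes r_x^!$ commutes with the transpositions at pairs other than $v$. At $v$ it satisfies $\tau_iP=P\tau_{i+1}$ for $i\leq u-2$.

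Put $P_l=\pi_lP\pi_l'$. The braid relations give $\tau_iP_l=P_l\tau_i$ for $l\neq i,i+1$. Also $\tau_iP_i=0=P_{i+1}\tau_i$ and $\tau_iP_{i+1}=P_i\tau_i$. So $\sum P_l$ commutes with $N$. For $j<l$, deleting $\tau_{l-1}$ from $\pi_j$ in $P_j$ gives the same element as deleting $\tau_j$ from $\pi'_l$ in $P_l$. So $\sum P_l$ is a cycle.

Finally, $Q(\bu,[\rho_x])=1-u_{v'}$ and $\nu^!(r_x^!)=-(u-1)$. The first coordinate of $\gamma(r_x^!\pi_l')$ is therefore $1-u_{v'}+(u-1)-(l-1)=1+\nu(\pi_lr_x)$.
\end{proof}

Let
\[
K=\bigoplus_m\Hom_N\bigl((\tA^!e)_m,\ \tA e\bigr),
\]
where the maps are linear for the left actions of $N$. It is an $(A^!,A)$-bimodule by $(bfa)(b')=f(b'b)a$. Define
\[
(\partial_0f)(b)=df(b)+f(db),\qquad(\partial_1f)(b)=\sum_{x,\bu,l}\pi_lr_x\,f(r_x^!\pi'_lb).
\]
By Lemma~\ref{lem:Omega}, $\partial_1$ is a well-defined bimodule map which commutes with $\partial_0$. Give $f$ the grading $\gamma(b)\gr(f(b))$, when this is the same for all diagrams $b$ with $f(b)\neq0$. Then $\partial_0$ and $\partial_1$ both have degree $\lambda^{-1}$. Let $\epsilon\colon K\to\kk$ take $f$ to the length-zero part of $f(e)$.

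\begin{proposition}\label{prop:K}
We have $\partial_1^2=0$, and $\epsilon\colon(K,\partial_0+\partial_1)\to\kk$ is a quasi-isomorphism of right dg $A$-modules.
\end{proposition}
\begin{proof}
Let $b\in\tA^!e$ be a sorted diagram and $a\in\tA e$ a diagram with the same source. Let $f_{b,a}$ send $b$ to $a$ and the other sorted diagrams to zero. By Lemma~\ref{lem:sort}, these maps form a homogeneous basis of $K$.

A \emph{hook} is a pair $(\beta,\alpha)$ of a strand of $\cZ^!$ and a strand of $\cZ$ with the same initial pair. Reading $b$ and $a$ slot by slot identifies $f_{b,a}$ with a set of $k$ hooks in which the $\beta$'s have distinct terminal pairs and the $\alpha$'s have distinct terminal pairs. Every such set occurs once.

Suppose that $\beta$ and $\alpha$ are strands of lengths $i,j\geq0$ such that $\sigma_x\beta$ and $\rho_x\alpha$ are chords. Call
\[
(\sigma_x\beta,\alpha)\qquad\text{and}\qquad(\beta,\rho_x\alpha)
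\]
the \emph{upper} and \emph{lower} hooks of \emph{type} $(x,i,j)$. By \eqref{eq:dichotomy}, each hook of positive length has exactly one such description. A hook of type $(x,i,j)$ is \emph{maximal} in a set if no hook of the set has type $(x,i',j')$ with $i'>i$ and $j'>j$.

We claim that $\partial_1$ is the sum over all ways to replace one maximal upper hook by the lower hook of the same type. To check this, evaluate $\partial_1f_{b,a}$ on a sorted diagram $b'$ and consider the term indexed by $x$ and $l$. Take both signs to be $+$, and write $v=M(x)$ and $v'=M(x+1)$.

The term can be nonzero only if the strands of $b$ are obtained from those of $b'$ by prefixing $\sigma_x$ to the strand $\beta$ in slot $(v,l)$. In that case Lemma~\ref{lem:sort} gives $r_x^!\pi_l'b'=\pi b$, where $\pi$ carries the bottom slot at $v'$ to the slot of $\sigma_x\beta$ in $b$. The term is then $\pi_lr_x\pi a$. In $W$ this is nonzero exactly when the hook $(\sigma_x\beta,\alpha)$ is upper, say of type $(x,i,j)$, and it then has the effect of lowering that hook. By Lemma~\ref{lem:sort}, it vanishes in $\tA$ in exactly two cases.
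\begin{itemize}
\item The factor $\pi$ moves $\alpha$, of signed length $j$, below a strand of larger signed length. The chord $\sigma_x\beta$ has signed length $-(i+1)$. So the hooks passed are those whose first component begins with $\sigma_x$ and is longer than $\sigma_x\beta$. This case therefore occurs exactly when there is an upper hook of type $(x,i',j')$ with $i'>i$ and $j'>j$.
\item The factor $\pi_l$ moves $\rho_x\alpha$, of signed length $j+1$, below a strand of larger signed length. The hooks passed are those at $v$ whose first component has signed length greater than $i$. This case occurs exactly when there is a lower hook of type $(x,i',j')$ with $i'>i$ and $j'>j$.
\end{itemize}
This proves the claim.

Maximality depends only on the types. So $(K,\partial_1)$ is a direct sum of tensor products of two-dimensional complexes, with one factor for each hook of positive length. A factor is acyclic if its hook is maximal, and has zero differential otherwise. Hence $\partial_1^2=0$. A summand with a hook of positive length has a maximal hook, and so is acyclic. The remaining summands map isomorphically to $\kk$. In each support $K$ is a finite-dimensional double complex, so $\epsilon$ is also a quasi-isomorphism for $\partial_0+\partial_1$.
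\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Let $K\otimes_\kk\BarC(A)$ be the one-sided bar complex of the right module $K$. Let $Y$ be its dual, taken support by support. Thus $Y$ is the complex of finitely supported $A_\infty$-module maps $K\to\kk$. Postcomposition and precomposition make it a dg $(\Cob(A),A^!)$-bimodule, and $\epsilon\in Y$ is a cycle. We first show that
\[
\Cob(A)\to Y,\quad z\mapsto z\epsilon,\qquad\text{and}\qquad A^!\to Y,\quad b\mapsto\epsilon b,
\]
are quasi-isomorphisms. All filtrations used here are finite in each support. For the first map, the claim follows from Proposition~\ref{prop:K} by filtering by the number of letters.

For the second, filter $K$ by the length of the argument in $\tA^!e$. The subquotients are sums of the dg $A$-modules
\[
\Hom_{N_\bu}\bigl(1_\bu(\tA^!e)_m,\ 1_\bu\tA e\bigr),
\]
with differential $\partial_0$. The first argument is free over $N_\bu$, and $N_\bu$ lies in nonnegative degrees. Filtering by the degrees of the free generators therefore gives a filtration by dg submodules whose subquotients are sums of shifts of $N_\bu$. If some $u_v\geq2$, then $1_\bu\tA e$ is acyclic, because $d\tau_1=1$. So the whole $\Hom$ complex is acyclic, and so is its one-sided bar complex.

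The remaining states contribute $(A^!)^*\otimes_\kk A$, whose one-sided bar complex projects quasi-isomorphically to $(A^!)^*$. This projection is induced by a chain map $K\otimes\BarC(A)\to(A^!)^*$: kill the nonempty words, restrict $f$ to $A^!$, and take the length-zero part of its values. That chain map is therefore a quasi-isomorphism, and its dual is $b\mapsto\epsilon b$.

We now construct $\psi$ together with a $\kk$-bimodule map $H\colon\Cob(A)\to Y$ satisfying
\begin{equation}\label{eq:H}
z\epsilon+\epsilon\psi(z)=\partial H(z)+H(\partial z),\qquad H(zz')=zH(z')+H(z)\psi(z').
\end{equation}
Given the second equation, the first holds for $zz'$ if it holds for $z$ and $z'$. Order the generators $a^*$ by length and then by degree, so that $\partial a^*$ involves only earlier generators. Suppose that $\psi$ and $H$ are defined on the generators preceding $z=a^*$. Then
\[
\bigl(\psi(\partial z),\ z\epsilon+H(\partial z)\bigr)
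\]
is a cycle in the cone of $A^!\to Y$, which is acyclic. Take $(\psi(z),H(z))$ to be a homogeneous primitive with the appropriate idempotents. This defines a dg algebra map $\psi$ which respects the gradings. By \eqref{eq:H} it is a quasi-isomorphism.
\end{proof}

\section{Existence and uniqueness of the weighted algebra}\label{sec:unique}

From now on $k=g$.

\subsection{Hochschild cohomology}

\begin{proposition}\label{prop:HH}
The Hochschild cohomology of $A$ has the following properties.
\begin{enumerate}
\item $\HH^{q,r}=0$ for $q<|r|$.
\item The groups $\HH^{0,0}$, $\HH^{1,1}$ and $\HH^{1,-1}$ have dimension one. The first two are generated by $1$ and by $c$. For each $\bs$, a cocycle generating the third takes the value $\iota_\bs$ on some bar cycle of support $[Z]$.
\item If $g\geq2$, a cocycle in $\HC^{1,0}$ which vanishes on $[\rho]$ for every basic $\rho$ of length one is a coboundary.
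\end{enumerate}
\end{proposition}
\begin{proof}
\emph{A small model.} A Hochschild cochain is a possibly infinite sum of terms $a\otimes z$ with $z\in\Cob(A)$. Applying $\Id\otimes\psi$ gives a chain map to a complex $C$. Its elements are possibly infinite sums of terms $a\otimes b$, where $a\in A$ runs from $\bs$ to $\bt$ and $b\in A^!$ runs from $\bt$ to $\bs$. The bidegree $(q,r)$ is given by
\[
[a]=[b]+r[Z],\qquad q=Q(\bs,[b])-\nu^!(b)-\nu(a).
\]
By \eqref{eq:delta}, the differential is
\[
a\otimes b\longmapsto da\otimes b+a\otimes db+\sum_{a'}\bigl(a'a\otimes b\,\psi(a'^*)+aa'\otimes\psi(a'^*)\,b\bigr),
\]
where $a'$ runs over the basic elements of $A_+$. Both complexes are complete for the filtration by the length of the second factor, and $\Id\otimes\psi$ is a quasi-isomorphism on associated graded complexes. So it is a quasi-isomorphism. By Lemma~\ref{lem:c}, the elements
\begin{equation}\label{eq:cocycles}
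\sum_\bs\iota_\bs\otimes\iota_\bs,\qquad\sum_\bs c\iota_\bs\otimes\iota_\bs,\qquad\sum_\bs\iota_\bs\otimes c^!\iota_\bs
\end{equation}
are cocycles in $C$.

The first page $E_1$ of the spectral sequence is spanned by tensors of homology classes. In length one, $\psi$ must send $\rho_x^*$ to $\sigma_x$ in each idempotent. Hence
\[
d_1(a\otimes b)=\sum_x(\rho_xa\otimes b\sigma_x+a\rho_x\otimes\sigma_xb).
\]
If the lowest term of a cocycle vanishes in $E_1$, we can raise its filtration by adding a coboundary. By completeness, a cocycle which is not a coboundary can thus be modified, without lowering its filtration, until its lowest term is a nonzero element of $\ker d_1\subset E_1$.

\emph{Degrees on the first page.} Since $|\bs|=g$, we have $Q(\bs,m+[Z])=Q(\bs,m)$. By Proposition~\ref{prop:homology}, a nonzero class $a\otimes b$ has
\[
[a]=n[Z]+h,\qquad[b]=n'[Z]+h,\qquad r=n-n',
\]
with $n,n'\geq0$ and $[Z]\neq h\in\{0,1\}^{4g}$. If $h=0$, that proposition gives $q\geq n+n'$, and $q=0$ when $n=n'=0$.

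Suppose that $h\neq0$. Regard $h$ as a set of arrows $\rho_x$ between elements of $V$. Say that $v$ has \emph{valence} $(i,o)$ if $i$ of them enter $v$ and $o$ leave it. Then $i-o=t_v-s_v\in\{-1,0,1\}$.

Valence $(1,1)$ cannot occur. Indeed, by \eqref{eq:dichotomy}, the two arrows abut on exactly one of the two circles. On the other circle a chord starts at $v$, so $v\in\bs\cap\bt$. On the circle where they abut, $v$ is then a free pair with exactly one interior point, and the homology vanishes.

The other valences contribute to $q-n-n'$ as follows. The last row records the contributions to the numbers $f$ of Proposition~\ref{prop:homology} for $a$ and $b$ together.
\[
\begin{array}{c|ccccc}
\text{valence}&(0,0)&(0,1),\,(1,2)&(1,0),\,(2,1)&(2,2),\ v\notin\bs&(2,2),\ v\in\bs\\\hline
Q(\bs,h)&0&0&1&1&-1\\
\text{free pairs}&0&0&0&0&2
\end{array}
\]
Therefore
\begin{equation}\label{eq:degree}
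q=n+n'+|\bt\setminus\bs|+\#\{v\text{ of valence }(2,2)\}.
\end{equation}
If $\bs=\bt$, every valence would be $(0,0)$ or $(2,2)$, and $h$ would be $0$ or $[Z]$. So $\bs\neq\bt$ and $q\geq n+n'+1$. In all cases $q\geq n+n'\geq|r|$, which proves (1).

\emph{Proof of (2).} In bidegrees $(0,0)$, $(1,1)$ and $(1,-1)$ we must have $h=0$, and $(n,n')$ is $(0,0)$, $(1,0)$ and $(0,1)$ respectively. In each case this is the lowest filtration level of $C^{*,r}$, so the lowest term of a coboundary there vanishes in $E_1$.

For $g\geq2$, Proposition~\ref{prop:homology} and Lemma~\ref{lem:c} show that the summands in \eqref{eq:cocycles} form bases of these three parts of $E_1$. The elements $\rho$, $c\rho$, $\sigma$ and $c^!\sigma$, for $\rho$ and $\sigma$ basic of length one, are nonzero in homology. So an element of $\ker d_1$ has equal coefficients at $\bs$ and $\bt$ whenever a basic element of length one joins them. The graph with vertices $V$ and edges $\rho_x$ is connected, so any two $g$-element subsets are joined by a sequence of such moves and their inverses. Hence each kernel is spanned by the corresponding cocycle in \eqref{eq:cocycles}.

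For $g=1$ the argument in bidegree $(0,0)$ is the same. In the other two bidegrees $E_1$ is spanned by the four chords of length four. Their sum is the only nonzero combination commuting with all chords of length one, so the conclusion is unchanged.

The last assertion of (2) holds because $c^!\iota_\bs$ is nonzero in $H_*(A^!)$, which is dual to $H_*(\BarC(A))$.

\emph{Proof of (3).} By \eqref{eq:f0} and the hypothesis, the cocycle has filtration at least two. By \eqref{eq:degree}, a generator of $E_1$ in bidegree $(1,0)$ has $n=n'=0$, and $h$ touches only two pairs, $v\in\bs\setminus\bt$ and $v'\in\bt\setminus\bs$. No arrow joins a pair to itself, so $h$ consists of one arrow or of three. It suffices to show that $d_1$ is injective on the span of the generators with three arrows.

For such a generator $a\otimes b$, let $\rho_{x+1}$ be the arrow from $v'$ to $v$. The valences force $h$ to be the support of $[x,x+3]$, with $v=\{x,x+2\}$ and $v'=\{x+1,x+3\}$. So $a=\rho_x\rho_{x+1}\rho_{x+2}$ and $b=\sigma_x\sigma_{x+1}\sigma_{x+2}$. Since $g\geq2$, the pair $v''=M(x+4)$ differs from $v$ and $v'$. In particular, $[x,x+3]$ is the only chord of this kind inside $[x,x+4]$. The component of $d_1(a\otimes b)$ supported on $[x,x+4]$ is
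\[
a\rho_{x+3}\otimes\sigma_{x+3}b\quad\text{if }v''\notin\bs,\qquad\qquad
\rho_{x+3}a\otimes b\sigma_{x+3}\quad\text{if }v''\in\bs.
\]
In the first case each factor is a single chord, and spans its summand of the algebra. In the second case each factor is a chord of length four broken at a point of $v'$. Its summand is spanned by the unbroken chord and the two broken ones, and $d$ sends the former to the sum of the latter. In both cases the component is nonzero in $E_1$.

The initial idempotent of this component contains $v'$ in the second case but not in the first, and in either case it determines $\bs$. So each three-arrow generator has a nonzero component in a summand of $E_1$ that no other one reaches. This proves the injectivity.
\end{proof}

\subsection{Construction and classification}

By Proposition~\ref{prop:HH}(1), for $i+w\geq2$ we have
\begin{equation}\label{eq:vanish}
\HH^{3-i-w,\,w-i}=\HH^{2-i-w,\,w-i}=0\qquad\text{unless }(i,w)=(1,1).
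\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Unweighted deformations.} By \ref{D1} and \eqref{eq:vanish}, every cocycle $\mu^{1,0}\in\HC^{1,-1}$ extends to an $A_\infty$ deformation. By \ref{D2} and \eqref{eq:vanish}, two deformations are isomorphic exactly when their first-order terms are cohomologous. (The successive isomorphisms converge, since their orders increase.) So the isomorphism classes correspond to $\HH^{1,-1}\cong\F$.

For a bar chain $z$, the element $\mu^{0,0}(z)$ is the one-letter part of $\partial z$. For a cycle $z$ of support $[Z]$ we thus have $\mu^0(z)=U\mu^{1,0}(z)$, and no other support contributes a term $U\iota_\bs$. The criterion in (1) now follows from Proposition~\ref{prop:HH}(2) and \eqref{eq:bottom}. In the same way, Lemma~\ref{lem:theta} shows that condition (c) is equivalent to $\mu^{1,0}(\theta(\bs,y))=\iota_\bs$.

\emph{Existence.} For $g=1$, the algebra $\cA_-$ of \cite[Sections 3 and 4.1]{LOT21} is a graded weighted deformation with undeformed product, with $\mu_0^1=c$, and with $\mu_4^0(\rho_4,\rho_3,\rho_2,\rho_1)=U\iota_1$ and its rotations. By \eqref{eq:theta-torus} it satisfies (a)--(c).

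Let $g\geq2$, and choose a cocycle $\varphi$ generating $\HH^{1,-1}$. The nonzero chains $[c\iota_\bs]$ have grading $(0;[Z])$. So there is an $f\in\HC^{0,-1}$ with $f[c\iota_\bs]=(1+\varphi_\bs)\iota_\bs$, in the notation of Lemma~\ref{lem:theta}. By \eqref{eq:bottom}, after replacing $\varphi$ with $\varphi+\delta f$ we have $\varphi_\bs=1$ for every $\bs$.

Put $\mu^{1,0}=\varphi$ and $\mu^{0,1}=c$. The obstruction in order $Ut$ is $\mathfrak O^{1,1}=\varphi\star c$. For $\rho$ basic of length one, Lemma~\ref{lem:theta} gives
\[
\mathfrak O^{1,1}[\rho]=\varphi([\rho|c]+[c|\rho])=0 .
\]
By Proposition~\ref{prop:HH}(3), $\mathfrak O^{1,1}=\delta\chi$ for some $\chi\in\HC^{0,0}$. Evaluating this on $[\rho]$ gives $\rho\chi_0=\chi_0\rho$. As $\chi_0\in\kk$, it follows that $\chi_0$ is $0$ or $1$. Adding the cocycle $1$ if necessary, we take $\mu^{1,1}=\chi$ with $\chi_0=0$.

By \ref{D1} and \eqref{eq:vanish}, all the remaining $\mu^{i,w}$ can be chosen inductively. The resulting deformation $\cA_-(\cZ)$ satisfies (a)--(c).

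\emph{Classification.} Let $\mu$ be any graded weighted deformation. Let $e_1,e_2\in\F$ be the classes of $\mu^{1,0}$ and $\mu^{0,1}$; they are isomorphism invariants. By \eqref{eq:f0}, coboundaries in $\HC^{1,1}$ have no zero-input component, so $\mu_0^{0,1}=e_2c$. Fix $\bs$ and $y$, and define $e_3\in\F$ by
\[
e_3\iota_\bs=\mu_0^{1,1}\iota_\bs+e_2\,\mu^{1,0}(\theta(\bs,y)).
\]
This is also an invariant. Indeed, an isomorphism $f$ has $f_0=0$, so it takes the curvature $\mu_0$ to $f_1(\mu_0)$. It thus adds $e_2f^{1,0}[c\iota_\bs]$ to the first term. By \eqref{eq:bottom} and Lemma~\ref{lem:theta}, it adds the same element to the second term.

Suppose that two deformations have the same invariants $(e_1,e_2,e_3)$. By \ref{D2} we may assume that their first-order terms agree. Their terms $\mu^{1,1}$ then differ by a cocycle in $\HC^{0,0}$ whose zero-input component vanishes at $\bs$. By Proposition~\ref{prop:HH}(2) and \eqref{eq:f0}, this cocycle is a coboundary. All other differences are removed inductively by \ref{D2} and \eqref{eq:vanish}. So the deformations are isomorphic. Conditions (a)--(c) give $(e_1,e_2,e_3)=(1,1,1)$, which completes the proof of (2).

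Finally, setting $U$ or $t$ or both to zero in the series for $\cA_-(\cZ)$ realizes the other values of $(e_1,e_2)$. By strict unitality, adding $Ut\cdot1$ to the curvature of a deformation gives another deformation. This changes $e_3$ and preserves $e_1$ and $e_2$, which proves (3).
\end{proof}

\begin{remark}\label{rem:normal}
Condition (c) cannot be omitted. Add $U$ to $\mu_0^1$ in $\cA_-(\cZ)$, and transport the result along $\Id+Uf$, where $f[c\iota_\bs]=\iota_\bs$ for all $\bs$. The outcome satisfies (a) and (b), but has $e_3=0$.

On the other hand, two deformations with the same weight-zero operations and with $\mu_0^1=c$ have the same invariants. The proof above then gives an isomorphism which is the identity in weight zero. This is the form of the uniqueness theorem in \cite[Section 5.5]{LOT21}.
\end{remark}

\begin{thebibliography}{LOT23}

\bibitem[Aur]{Aur} D. Auroux, \emph{Fukaya categories of symmetric products and bordered Heegaard-Floer homology}, J. G\"okova Geom. Topol. \textbf{4} (2010).

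\bibitem[BSW]{BSW} S. Barmeier, S. Schroll, and Z. Wang, \emph{Deformations of partially wrapped Fukaya categories of surfaces}, arXiv:2512.16354.

\bibitem[Boc]{Boc} R. Bocklandt, \emph{Noncommutative mirror symmetry for punctured surfaces}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[BK]{BK} R. Bocklandt and J. van de Kreeke, \emph{Deformations of gentle $A_\infty$-algebras}, arXiv:2304.10223.

\bibitem[ER]{ER} R. Ehrenborg and M. Readdy, \emph{Juggling and applications to $q$-analogues}, Discrete Math. \textbf{157} (1996).

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov, and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017).

\bibitem[Kha]{Kha} I. Khan, \emph{Koszul dual $\mathcal A_\infty$-algebras from star-shaped diagrams -- part 2}, arXiv:2510.12575.

\bibitem[Kho]{Kho} M. Khovanov, \emph{How to categorify one-half of quantum $\mathfrak{gl}(1|2)$}, Banach Center Publ. \textbf{103} (2014).

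\bibitem[vdK]{vdK} J. van de Kreeke, \emph{Fukaya categories of Coulomb branches as unique deformations}, arXiv:2607.00146.

\bibitem[LOT11]{LOT11} R. Lipshitz, P. Ozsv\'ath, and D. Thurston, \emph{Heegaard Floer homology as morphism spaces}, Quantum Topol. \textbf{2} (2011).

\bibitem[LOT14]{LOT14} \bysame, \emph{Computing $\widehat{\HF}$ by factoring mapping classes}, Geom. Topol. \textbf{18} (2014).

\bibitem[LOT15]{LOT15} \bysame, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015).

\bibitem[LOT18]{LOT18} \bysame, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem[LOT21]{LOT21} \bysame, \emph{A bordered $\HF^-$ algebra for the torus}, arXiv:2108.12488.

\bibitem[LOT23]{LOT23} \bysame, \emph{Bordered $\HF^-$ for three-manifolds with torus boundary}, arXiv:2305.07754.

\bibitem[LW]{LW} X. Lu and Z. Wang, \emph{Hochschild cohomology of the symmetric square of an annulus with stops}, arXiv:2607.25944.

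\bibitem[MR]{MR} A. Manion and R. Rouquier, \emph{Higher representations and cornered Heegaard Floer homology}, arXiv:2009.09627.

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{The pong algebra}, arXiv:2212.11885.

\bibitem[Zha]{Zhan} B. Zhan, \emph{Explicit Koszul-dualizing bimodules in bordered Heegaard Floer homology}, arXiv:1403.6215.

\end{thebibliography}
\end{document}
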